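# On the Accuracy of Branching Evolution for Transverse Momentum and Threshold Resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the branching equations for transverse momentum dependent distributions by recording the longitudinal momentum that each emission removes from the opposite beam. A single equation of this kind reproduces the Drell–Yan cross section at next-to-next-to-leading logarithmic (NNLL) accuracy, including flavour mixing. It does so at small transverse momentum, at large rapidity, at threshold and in the joint limit. We prove that this accuracy is optimal: no equation with independent soft emissions and a non-negative rate reaches N³LL in the joint limit.

## I. Introduction

The evolution of transverse momentum dependent (TMD) distributions can be described in two ways. Factorisation theorems [1] lead to renormalisation group equations, whose accuracy can be raised systematically. Branching equations [2] build the distribution one emission at a time and admit a probabilistic reading. Ceccopieri and Trentadue [3] compared the two for the Drell–Yan process. They found that the form factors agree in the leading logarithms and in part of the subleading ones, although soft radiation is shared differently between the incoming partons.

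The comparison has since been refined for equations with angular ordering [4–6]. The most accurate result known to us is that of Ref. [7], where the soft-gluon coupling of Ref. [8] brings the parton branching Sudakov form factor to NNLL. That result concerns small transverse momentum at fixed momentum fractions. Threshold logarithms have been included in parton showers [9], but to our knowledge not at NNLL.

The cross section also factorises in other limits. At threshold [10], both momentum fractions approach one, and the transverse momentum can be resummed jointly [11,12]. At large rapidity [13], only one fraction approaches one.

In this note we determine how much of this structure a branching equation can reproduce. Taking the factorisation theorems as input, we obtain two results.

1. One explicit equation, with a positive soft emission rate, is NNLL accurate in all these limits. This holds for the whole cross section, including its dependence on flavour and on both momentum fractions.
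2. No equation with independent soft emissions and a non-negative rate is N³LL accurate in the joint limit, whatever its ordering variable, kinematics or coupling.

Several ingredients come from earlier work. Fully unintegrated distributions are discussed in Refs. [14,15], and the eikonal exponent that we obtain has the form found in Ref. [11]. Ratios of beam and soft functions appear in Ref. [16]. Our shift of the emitted transverse momentum follows the idea of the drifts used in final-state showers [17].

Sec. II presents the equation and Sec. III collects the QCD formulas to be reproduced. The first result is derived in Secs. IV and V, and the second in Sec. VI. Conclusions follow in Sec. VII.

## II. Unpolarised evolution with recoil

We use $a=\alpha_s/2\pi$, with $da/d\ln\mu^2=-\beta_0a^2+\dots$ and $\beta_0=(11C_A-2n_f)/6$. Quarks are massless, $C_q=C_F$ and $C_g=C_A$. The $\overline{\rm MS}$ splitting functions are

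$$
P_{ij}=aP^{(0)}_{ij}+a^2P^{(1)}_{ij}+\dots=\delta_{ij}\Big[\frac{\Gamma_i(a)}{(1-z)_+}+d_i(a)\,\delta(1-z)\Big]+\text{terms integrable at }z=1. \tag{1}
$$

Their restrictions to $z<1$ are written $\widehat P^{(n)}$. The flavour index of $\Gamma_i$, $d_i$ and $A_i$ below is omitted for quarks.

A branching at the angular scale $\mu$ emits a momentum fraction $y=1-z$. We assign it a transverse mass $m$ and a slightly different transverse momentum $l=|\boldsymbol l_\perp|$:

$$
m=y\mu,\qquad l^2=m^2\,e^{\beta_0\zeta_2\,a(m^2)}. \tag{2}
$$

The emission also carries light-cone momentum along the opposite beam, which we measure by $zm^2/y$. Let $t$ be the sum of this quantity over all emissions. For $\mu>\mu_0$ the evolution equation is

$$
\begin{aligned}
\mu^2\frac{\partial f_i(x,\boldsymbol k_\perp,t)}{\partial\mu^2}={}&\int_0^{1-\mu_0/\mu}\!\frac{dz}{z}\sum_j\mathcal P_{ij}\big(z,a(m^2)\big)\int\frac{d\phi_l}{2\pi}\,f_j\Big(\frac xz,\boldsymbol k_\perp-\boldsymbol l_\perp,t-\frac{zm^2}{y}\Big)\\
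&+\Big[d_i\big(a(\mu^2)\big)-\int_{\mu_0/\mu}^1\frac{dy}{y}A_i\big(a(m^2)\big)\Big]f_i(x,\boldsymbol k_\perp,t).
\end{aligned} \tag{3}
$$

The coupling is never evaluated below $\mu_0$. Integrating over $t$ gives an angular-ordered TMD equation of the type used in Ref. [5].

We keep $d_i$ through two loops and $\Gamma$ through three. The soft rate, which is the soft-gluon coupling at fixed transverse mass [8], is

$$
A_i=\frac{C_i}{C_F}\big[\Gamma+2\beta_0\,a\,\kappa\big],\qquad
\kappa(a)=C_Fa^2\Big[C_A\Big(\frac{202}{27}-7\zeta_3\Big)-\frac{28}{27}n_f-2\beta_0\zeta_2\Big]. \tag{4}
$$

Hence $A=\Gamma-d\kappa/d\ln\mu^2+\mathcal O(a^4)$. With $A_i^{(2)}$ the coefficient of $a^3$ in $A_i$, the real emission kernel is

$$
\mathcal P=a\widehat P^{(0)}+a^2\Big\{\widehat P^{(1)}-\beta_0I+\big[I+X,P^{(0)}\big]\Big\}+a^3\,\frac{\mathrm{diag}\,A_i^{(2)}}{1-z}. \tag{5}
$$

Products here are matrix products in flavour and convolutions in $z$. The non-zero entries of $I$ are

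$$
I_{qq}=C_F(1-z),\qquad I_{qg}=2T_Rz(1-z),\qquad I_{gq}=C_Fz, \tag{6}
$$

and likewise for antiquarks. The matrix $X$ has moments

$$
X_{ij}(N)=\int_0^1dz\Big[z^{N-1}\widehat P^{(0)}_{ij}(z)-\delta_{ij}\frac{2C_i}{y}\Big]\ln y^2. \tag{7}
$$

Every surviving term of the commutator contains an off-diagonal entry, so it has only logarithmic singularities at $z=1$. The soft pole of $\mathcal P$ is therefore exactly $A_i/(1-z)$, and it is positive at small coupling.

In the non-singlet channel studied in Ref. [3] the commutator vanishes. There $\mathcal P=a\widehat P^{(0)}[1+\mathcal O(a)]$ uniformly for $z\ge x$, so the whole kernel is positive. The two-loop flavour-changing entries have no definite sign, as in ordinary next-to-leading order evolution.

We transform with the weight $x^{N-1}e^{-i\boldsymbol b\cdot\boldsymbol k_\perp-\tau t}$. The flavour vector $\mathcal F(N,b,\tau,\mu^2)$ then obeys

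$$
\mu^2\frac{\partial\mathcal F_i}{\partial\mu^2}=d_i\mathcal F_i+\sum_j\int_{\mu_0/\mu}^1dy\Big[z^{N-1}\mathcal P_{ij}\,J_0(bl)\,e^{-\tau zm^2/y}-\delta_{ij}\frac{A_i}{y}\Big]\mathcal F_j. \tag{8}
$$

Set $\bar N=Ne^{\gamma_E}$ and $a_0=a(\mu_0^2)$. The initial condition, in terms of the $\overline{\rm MS}$ parton densities, is

$$
\mathcal F(N,b,\tau,\mu_0^2)=\bar N^{\kappa(a_0)}\big[1+a_0I(N)\big]f(N,\mu_0^2). \tag{9}
$$

Consider a Drell–Yan pair with mass $Q$, rapidity $Y$ and transverse momentum $q_\perp$, and put $x_{1,2}=e^{\pm Y}\sqrt{(Q^2+q_\perp^2)/s}$. Let $W(N_1,N_2,b)$ be the Mellin–Fourier transform of $d\sigma/dx_1dx_2d^2q_\perp$ at fixed $Q$. We take one $q\bar q$ annihilation channel and divide out its Born factor.

In the branching prediction, the quark distribution is evaluated at $x_1e^{t_2/Q^2}$ and the antiquark distribution at $x_2e^{t_1/Q^2}$. In moment space this gives

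$$
W^{\rm br}=\big[1+C_F(\pi^2-8)\,a(Q^2)\big]\;\mathcal F_q\Big(N_1,b,\frac{N_2}{Q^2},Q^2\Big)\,\mathcal F_{\bar q}\Big(N_2,b,\frac{N_1}{Q^2},Q^2\Big). \tag{10}
$$

Logarithms are counted in the usual way, by letting $a_0\to0$ at fixed $a_0\ln(Q/\mu_0)$. All couplings are then of the same order $a$, and N$^k$LL accuracy means an error $\mathcal O(a^k)$ in $\ln W$. We take real $N_k>1$ and input moments of comparable size for all flavours. The scale $\mu_0$ lies far below the physical scales, and power corrections are dropped.

Our first result is that

$$
\boxed{\;\ln\big(W^{\rm br}/W\big)=\mathcal O(a^2)\;} \tag{11}
$$

in each of the three limits listed below.

## III. Factorisation formulas

Define $b_0=2e^{-\gamma_E}$, $\mu_b=b_0/b$ and $\nu^2=Q^2/(\bar N_1\bar N_2)$. The couplings at $\mu_b$, $\nu$ and $Q$ are written $a_b$, $a_\nu$ and $a_Q$. At leading power the following formulas hold.

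- **(T)** For $bQ\to\infty$ at fixed $N_1,N_2$, one has $W=\mathcal H\,F_qF_{\bar q}$, where the $F$ are TMD distributions [1].
- **(G)** For $N_2\to\infty$ at fixed $N_1$ and $b^2Q^2/N_2\ge0$, one has $W=\mathcal H\,B_q(N_1,b,\tau=N_2/Q^2)\,f_{\bar q}(N_2)$ [13]. Here $B$ is the double-differential beam function [15]. The same holds with the beams exchanged.
- **(J)** For $N_1,N_2\to\infty$ and any $b\nu\ge0$, one has $W=\mathcal H\,S(b,\nu,\mu)\,f_q(N_1)f_{\bar q}(N_2)$ [12]. Here $S$ is the fully differential soft function. At $b=0$ this is threshold resummation.

The hard function is common to all three. At $\mu=Q$ it equals $1+C_F(7\zeta_2-8)a_Q+\mathcal O(a^2)$.

At large $b\nu$, the function $S$ becomes the TMD soft function $S_\perp$, whose logarithm is linear in $\ln\nu$ [12,18]. The three formulas can therefore be written together as

$$
W=\mathcal H(Q,\mu)\,S(b,\nu,\mu)\,R_1(\mu)R_2(\mu). \tag{12}
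$$

For a beam at large $N$, we have $R=f$. For a beam at fixed $N$, we have $R=B/S$ in (G) and $R=F/\sqrt{S_\perp(b,Q/\bar N,\mu)}$ in (T). Since each of the three formulas is independent of $\mu$, in all cases

$$
\frac{d\ln R}{d\ln\mu^2}=-\Gamma\ln\bar N+d. \tag{13}
$$

At fixed $N$, define $\mu_*^{-2}=\mu_b^{-2}+\tau$ and $a_*=a(\mu_*^2)$, with $\tau$ negligible in (T). At this scale $R$ has no large logarithms:

$$
R(\mu_*)=\big\{[1+a_*r+\mathcal O(a^2)]\,f(N,\mu_*^2)\big\}_q. \tag{14}
$$

The one-loop results of Refs. [15,18] can be combined as

$$
\begin{aligned}
r_{qj}&=I_{qj}(N)+\int_0^\infty\frac{dm^2}{m^2}\Big[J_0(bm)\,\sigma_{qj}(\tau m^2)-\theta(\mu_*-m)\,\sigma_{qj}(0)\Big],\\
\sigma_{qj}(u)&=\int_0^\infty dy\Big[\theta(1-y)\,z^{N-1}\widehat P^{(0)}_{qj}\,e^{-uz/y}-\delta_{qj}\frac{2C_F}{y}e^{-Ny-u/y}\Big].
\end{aligned} \tag{15}
$$

The second term of $\sigma$ comes from the division by the soft function. For $\tau=0$, eq. (15) gives the TMD coefficient $I-\sigma(0)\ln(\mu_*^2/\mu_b^2)$. For $b=0$, it produces the term $\widehat P^{(0)}\ln[(1-z)/z]$ of the beam function.

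The soft function is known from Refs. [18,19]. At $b=0$,

$$
\ln S(0,\nu,\mu)=C_F\zeta_2a_\nu+\int_{\nu^2}^{\mu^2}\frac{dm^2}{m^2}\Big[\Gamma\ln\frac{m^2}{\nu^2}-\gamma_s\Big]+\mathcal O(a_\nu^2). \tag{16}
$$

In our notation, the two-loop soft and rapidity anomalous dimensions of Ref. [18] are

$$
\gamma_s=-\kappa-C_F\beta_0\zeta_2a^2,\qquad \gamma_r=-\kappa-2C_F\beta_0\zeta_2a^2. \tag{17}
$$

The function $G=\ln[S(b,\nu,\mu)/S(0,\nu,\mu)]$ does not depend on $\mu$. With $v=-\nu^2/\mu_b^2=-b^2Q^2/(4N_1N_2)$, it reads

$$
G=\Gamma(a_\nu)H_2+2C_Fa_\nu^2\Big[\beta_0(H_3-H_{2,1})-C_A(H_4+H_{2,2}+2H_{3,1}+2H_{2,1,1})\Big]+\mathcal O(a^3). \tag{18}
$$

The $H_w$ are harmonic polylogarithms of $v$, and $H_2=\mathrm{Li}_2(v)$.

For $L=\ln(-v)\ge0$, the evolution equations of $S_\perp$ resum the powers of $L$:

$$
\begin{aligned}
G={}&\int_{\mu_b^2}^{\nu^2}\frac{dm^2}{m^2}\Big[\Gamma\ln\frac{m^2}{\nu^2}-\gamma_s\Big]+\gamma_r(a_b)L-C_F\zeta_2(a_b+a_\nu)\\
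&+2C_Fa_\nu\Big[\mathrm{Li}_2(v)+\frac{L^2}{2}+\zeta_2\Big]+\mathcal O(a^2).
\end{aligned} \tag{19}
$$

The last bracket is the one-loop part that vanishes at large $b$.

Eq. (16) shows why the variable $t$ is needed. It contains the leading logarithm $\Gamma\ln\bar N_1\ln\bar N_2$. No product $\mathcal F_q(N_1,b)\mathcal F_{\bar q}(N_2,b)$ can generate this term for independent $N_1$ and $N_2$. This applies to the equations of Refs. [3,5–7].

## IV. Soft calculation

We first extract the eikonal part of the solution. For all $\mu>0$, and with $m=y\mu$, define

$$
\varepsilon(\mu)=\int_{\mu_0/\mu}^\infty\frac{dy}{y}\,A\big(a(m^2)\big)\Big[e^{-Ny-\tau m^2/y}J_0(bl)-\theta(1-y)\Big]. \tag{20}
$$

We keep $\mathcal F$ constant below $\mu_0$ and define a flavour vector $R^{\rm br}$ by

$$
\mathcal F=\bar N^{\kappa(a_0)}\exp\Big\{\int_0^{\mu^2}\frac{d\mu'^2}{\mu'^2}\big[\varepsilon+\theta(\mu'-\mu_0)\,d\big]\Big\}\,R^{\rm br}(\mu). \tag{21}
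$$

In eq. (10), a soft emission removes fractions $y_1$ and $y_2$ from the two beams, with $y_1y_2=m^2/Q^2$. The evolution of the first parton covers $y_1>m/Q$, and that of the second covers $y_1<m/Q$. The two integrals join into a modified Bessel function, and the eikonal exponents add up exactly to

$$
E=\int_{\mu_0^2}^\infty\frac{dm^2}{m^2}\,A\Big[2K_0\Big(\frac{b_0m}{\nu}\Big)J_0(bl)-\theta(Q-m)\ln\frac{Q^2}{m^2}\Big]. \tag{22}
$$

Now evaluate eq. (12) at $\mu=Q$, and use eq. (13) to bring $R_k$ to $\mu_0$. With $\ell=\ln(Q^2/\nu^2)$, we obtain

$$
\begin{aligned}
\ln\frac{W^{\rm br}}{W}&=\delta_S+\sum_{k=1,2}\ln\frac{R^{\rm br}_k(Q)}{R_k(\mu_0)}+\mathcal O(a^2),\\
\delta_S&=E+\ell\Big[\kappa(a_0)+\int_{\mu_0^2}^{Q^2}\frac{dm^2}{m^2}\,\Gamma\Big]-\ln S(b,\nu,Q)-C_F\zeta_2a_Q.
\end{aligned} \tag{23}
$$

Here $R_k^{\rm br}$ is the component of the annihilating parton. The last term of $\delta_S$ comes from the ratio of the hard factors. We now show that $\delta_S=\mathcal O(a^2)$ uniformly in $b\nu$.

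We need two Mellin transforms:

$$
\begin{aligned}
\int_0^\infty\frac{dm^2}{m^2}\Big(\frac{m^2}{\nu^2}\Big)^s2K_0\Big(\frac{b_0m}{\nu}\Big)&=\frac{k(s)}{s^2},&k(s)&=e^{2\gamma_Es}(s!)^2=1+\zeta_2s^2-\tfrac23\zeta_3s^3+\dots,\\
\int_0^\infty\frac{dl^2}{l^2}\Big(\frac{l^2}{\mu_b^2}\Big)^sJ_0(bl)&=\frac{j(s)}{s},&j(s)&=e^{2\gamma_Es}\frac{s!}{(-s)!}=1-\tfrac23\zeta_3s^3+\dots
\end{aligned} \tag{24}
$$

The first shows that the weight $2K_0-\theta(\nu-m)\ln(\nu^2/m^2)$ has integral $\zeta_2$. The second shows that the zeroth and first logarithmic moments of $J_0(bl)-\theta(\mu_b-l)$ vanish. Both weights decrease at least as a power at both ends, so the coupling may be Taylor expanded under them.

At $b=0$ this gives

$$
E=-\ell\int_{\mu_0^2}^{Q^2}\frac{dm^2}{m^2}A+\int_{\nu^2}^{Q^2}\frac{dm^2}{m^2}A\ln\frac{m^2}{\nu^2}+2C_F\zeta_2a_\nu+\mathcal O(a^2). \tag{25}
$$

We insert $A=\Gamma-d\kappa/d\ln m^2$ and integrate by parts. The terms $\ell\kappa(a_0)$ and $\ell\kappa(a_Q)$ cancel in $\delta_S$, and eq. (16) leaves

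$$
\delta_S\big|_{b=0}=\int_{\nu^2}^{Q^2}\frac{dm^2}{m^2}(\kappa+\gamma_s)+C_F\zeta_2(a_\nu-a_Q)+\mathcal O(a^2). \tag{26}
$$

By eq. (17) and the running of the coupling, the two displayed terms cancel.

It remains to compare $G^{\rm br}=E(b)-E(0)$ with $G$. For $|v|\le1$, the integral defining $G^{\rm br}$ is dominated by $m\sim\nu$. Expanding $J_0$ in powers of $b$ and using eq. (24) gives

$$
G^{\rm br}=2C_Fa_\nu\sum_{n\ge1}\frac{v^n}{n^2}+\mathcal O(a^2),
$$

in agreement with eq. (18).

For $|v|\ge1$, put $\lambda=\ln(\nu^2/m^2)$ and split the integrand as

$$
\begin{aligned}
2K_0(J_0-1)={}&(2K_0-\lambda)J_0+\lambda\big[J_0-\theta(\mu_b-l)\big]\\
&-\big[2K_0-\lambda\,\theta(\nu-m)\big]+\lambda\big[\theta(\mu_b-l)-\theta(\nu-m)\big].
\end{aligned} \tag{27}
$$

The first term converges absolutely and is dominated by $m\sim\nu$. Taking $l$ as the integration variable shows that the running of the coupling and the shift in eq. (2) both affect it at $\mathcal O(a^2)$. Its first-order value is fixed by the dilogarithm just obtained, and equals the second line of eq. (19).

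The second term is bounded by the second logarithmic derivative of $A\lambda\,d\ln m^2/d\ln l^2$, because two moments of its weight vanish. It is therefore $\mathcal O(a^2+a^3L)=\mathcal O(a^2)$. The third term gives $-2C_F\zeta_2a_\nu+\mathcal O(a^2)$.

In the fourth term, the boundary $l=\mu_b$ lies at $m^2=\mu_b^2[1-\beta_0\zeta_2a_b+\mathcal O(a^2)]$. After an integration by parts, this term gives

$$
\int_{\mu_b^2}^{\nu^2}\frac{dm^2}{m^2}\Big[\Gamma\ln\frac{m^2}{\nu^2}+\kappa\Big]-\big[\kappa(a_b)+2C_F\beta_0\zeta_2a_b^2\big]L+\mathcal O(a^2). \tag{28}
$$

By eq. (17), the coefficient of $L$ is $\gamma_r(a_b)$, and the integral of $\kappa+\gamma_s$ is $-C_F\zeta_2(a_b-a_\nu)+\mathcal O(a^2)$. The four terms thus add up to eq. (19), and $\delta_S=\mathcal O(a^2)$ for all $b\nu$.

## V. Collinear calculation

We now show that $R^{\rm br}_k(Q)=R_k(\mu_0)[1+\mathcal O(a^2)]$. By eqs. (8) and (21),

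$$
\mu^2\frac{\partial R^{\rm br}}{\partial\mu^2}=\mathcal D\,R^{\rm br},\qquad R^{\rm br}(0)=(1+a_0I)f(N,\mu_0^2).
$$

Below $\mu_0$ we have $\mathcal D=-\varepsilon$, which decreases exponentially in $N\mu_0/\mu$. Above $\mu_0$,

$$
\begin{aligned}
\mathcal D_{ij}={}&\int_{\mu_0/\mu}^\infty dy\,J_0(bl)\Big[\theta(1-y)\,z^{N-1}\mathcal P_{ij}\,e^{-\tau zm^2/y}-\delta_{ij}\frac{A_i}{y}e^{-Ny-\tau m^2/y}\Big]\\
&+\delta_{ij}\Big[\Big(\frac{C_i}{C_F}-1\Big)\varepsilon+d_i-d\Big].
\end{aligned} \tag{29}
$$

The soft poles cancel in the first line. For $y<1/2$, its bracket is bounded by

$$
\text{const}\cdot a\,|\ln y|^p\,e^{-Ny/2-\tau m^2/(4y)} \tag{30}
$$

for some integer $p$. At small $z$ the real emission term grows at most as $z^{N-2}|\ln z|^p$. The first line of eq. (29) is therefore $\mathcal O(a)$.

The second line affects only the gluon. It is bounded from above by $\mathcal O(a)$, because $C_A>C_F$ and the region $y<1$ contributes negatively to $\varepsilon$. Hence the evolution operator remains bounded over a range of $\ln\mu^2$ of order $1/a$.

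Consider first a beam at large $N$. By eq. (30), the quark rows of $\mathcal D$ are $\mathcal O(a\ln^pN/N)$, uniformly in $b$ and $\tau$. Also $I(N)=\mathcal O(1/N)$. At leading power, therefore, $R^{\rm br}_q(Q)=f_q(N,\mu_0^2)=R(\mu_0)$.

Consider next a beam at fixed $N$. For $\mu_0\ll\mu\ll\mu_*$, we may remove the cut on $y$ and set $b=\tau=0$. Expanding $a(m^2)=a-\beta_0a^2\ln y^2+\dots$ around $a=a(\mu^2)$ and using eq. (5), we find

$$
\mathcal D_<=\Pi+a^2\big([Z,P^{(0)}]-\beta_0Z\big)+\mathcal O(a^3),\qquad \Pi=P(N,a)+\Gamma\ln\bar N-d, \tag{31}
$$

where

$$
Z=I+\widetilde X,\qquad \widetilde X=X-2C_F(\ln^2\bar N+\zeta_2).
$$

The subtraction in $\widetilde X$ comes from the running coupling in $\varepsilon$. It is proportional to the unit matrix and drops out of the commutator.

Through order $a^2$, eq. (31) is the kernel obtained from $\Pi$ by the change of basis $1+aZ$. Its evolution operator from $\mu_0$ to $\mu_*$ is therefore

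$$
(1+a_*Z)\,U\,(1-a_0Z)+\mathcal O(a^2), \tag{32}
$$

where $U$ is the evolution operator of $\Pi$.

The two ends of this range remain to be treated. Inside the range, $\mathcal D-\mathcal D_<$ is of order $a$ times powers of $\mu_0/\mu$ or $\mu/\mu_*$.

Above $\mu_*$, the quark rows are $\mathcal O\big(a(\mu_*/\mu)^\delta\big)$ for some $\delta>0$. This follows from the bounds above, the exponentials in $\tau$, and $|J_0(u)|\le\min(1,u^{-1/2})$. The gluon entry grows only as $a\ln(\mu/\mu_*)$, and it reaches a quark component only through these suppressed rows.

Each end thus contributes a factor equal to one plus the integral of the deviation over $\ln\mu^2$. Iterations, the running of the coupling and the shift in eq. (2) change this factor by $\mathcal O(a^2)$.

At the lower end, the cut enters through

$$
\int\frac{d\mu^2}{\mu^2}\big[\theta(\mu-\mu_0/y)-\theta(\mu-\mu_0)\big]=\ln y^2,
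$$

so the factor is $1+a_0\widetilde X$.

At the upper end we change variable from $\mu$ to $m$. The result is the integral in eq. (15), with $\theta(y\mu_*-m)$ in place of $\theta(\mu_*-m)$ under the $y$ integral. These step functions again differ by $\ln y^2$ after integration. The quark rows of the factor are therefore $1+a_*(r-I-\widetilde X)$.

Collecting all factors gives

$$
\begin{aligned}
R_q^{\rm br}(Q)&=\big\{[1+a_*(r-Z)](1+a_*Z)\,U\,(1-a_0Z)(1+a_0\widetilde X)(1+a_0I)f(N,\mu_0^2)\big\}_q+\mathcal O(a^2)\\
&=\big\{(1+a_*r)\,Uf(N,\mu_0^2)\big\}_q+\mathcal O(a^2).
\end{aligned} \tag{33}
$$

By the definition of $\Pi$,

$$
Uf(N,\mu_0^2)=\exp\Big[\int_{\mu_0^2}^{\mu_*^2}\frac{d\mu^2}{\mu^2}\big(\Gamma\ln\bar N-d\big)\Big]f(N,\mu_*^2).
$$

Eqs. (13) and (14) then identify eq. (33) with $R(\mu_0)$. Together with Sec. IV, this proves eq. (11) in the limits (T), (G) and (J).

The Drell–Yan form factor of Ref. [3] is recovered in (T) by keeping $A$ and $d$ at one loop. Its asymmetric sharing of soft radiation corresponds to assigning all of $e^E$ to the quark. The antiquark is then left with a kernel without a soft pole, as in Ref. [3]. The dependence of $E$ on $N_2$ restores that pole in the evolution of the antiquark density.

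## VI. N³LL calculation

Consider any linear equation which, in the limit (J), acts by convolution in $\ln x_1$, $\ln x_2$ and transverse momentum. Its solution exponentiates:

$$
\ln W^{\rm br}=\varphi_1(N_1,b)+\varphi_2(N_2,b)+\int d\omega(\xi_1,\xi_2,l)\,\big[e^{-N_1\xi_1-N_2\xi_2}J_0(bl)-1\big]. \tag{34}
$$

This is what we mean by independent soft emissions. The variable $\xi_k\ge0$ is the loss in $\ln x_k$, and $d\omega$ is the emission rate integrated over the evolution variable.

We assume only that $d\omega\ge0$ and that the integral converges. The rate may depend on $Q$, on the cut-off and on the coupling in any way, and no mass-shell condition is imposed. The continuous functions $\varphi_k$ are arbitrary. They include the initial conditions, the hard factor and any radiation that takes longitudinal momentum from one beam only. Eq. (22) belongs to this class.

The obstruction comes from the operator

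$$
\Box=Q^2\partial_{N_1}\partial_{N_2}+\nabla_b^2,
$$

which multiplies each emission in eq. (34) by its squared mass $Q^2\xi_1\xi_2-l^2$.

To evaluate it in QCD, write $\ln S=\sum_{k\ge0}s_kv^k$, and put $n=N_1N_2$. Let $D=\partial/\partial\ln\nu^2$ act on the coefficients $s_k$. On functions of $n$ we have $\partial_{N_1}\partial_{N_2}=n^{-1}(n\partial_n)^2$, while $\nabla_b^2v^k=-(Q^2/n)k^2v^{k-1}$. Hence

$$
\Box\ln S=\frac{Q^2}{n}\sum_{k\ge0}u_kv^k,\qquad u_k=(D+k)^2s_k-(k+1)^2s_{k+1}. \tag{35}
$$

Eq. (16) gives $D^2s_0=\Gamma+\mathcal O(a^3)$. At first order $s_k=\Gamma/k^2$ for $k\ge1$, so all $u_k$ vanish at that order.

For the second order we use $H_p=v+v^2/2^p+\dots$, $H_{p,q}=v^2/2^p+\dots$ and $H_{2,1,1}=\mathcal O(v^3)$. Eq. (18) then gives

$$
s_1=\Gamma+2C_F(\beta_0-C_A)a^2,\qquad s_2=\frac\Gamma4-C_F\Big(\frac{\beta_0}{4}+\frac{9C_A}{8}\Big)a^2. \tag{36}
$$

With $D\Gamma=-2C_F\beta_0a^2+\dots$, we obtain

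$$
u_0=2C_F(C_A-\beta_0)a^2,\qquad u_1=C_F\big(\tfrac52C_A-\beta_0\big)a^2.
$$

At $b=0$ and to this order, $\Box^2\ln S=(Q^2/n)^2(u_0-u_1)$. One more pair of derivatives removes every term that depends on a single $N_k$. For $\mathcal L=\partial_{N_1}\partial_{N_2}\Box^2$ we find

$$
\mathcal L\ln W\big|_{b=0}=-\frac{Q^4}{(N_1N_2)^3}\Big[2C_F(2\beta_0+C_A)\,a_\nu^2+\mathcal O(a^3)\Big]. \tag{37}
$$

We now turn this negative sign into a bound on the error itself. Take $N$ large, and work in the variables $(N_1/N,\,N_2/N,\,\boldsymbol bQ/N)$. In these variables $\mathcal L\ln W=a^2g+\mathcal O(a^3)$, where $g$ is a fixed continuous function. By eq. (37), $g$ is negative in a neighbourhood $\mathcal V$ of $(1,1,\boldsymbol 0)$.

Choose a smooth, non-zero function $\chi=\chi_1(N_1,N_2)\,\chi_2(\boldsymbol b)\ge0$ supported in $\mathcal V$. Take $\chi_2=\psi*\psi$ with $\psi\ge0$ radial, so that its Fourier transform $\tilde\psi^2$ is also non-negative. Integrating by parts in eq. (34) gives, up to a positive normalisation,

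$$
\int(\mathcal L\chi)\ln W^{\rm br}=\int d\omega\;\xi_1\xi_2\,\big(Q^2\xi_1\xi_2-l^2\big)^2\,\tilde\psi(l)^2\int\chi_1\,e^{-N_1\xi_1-N_2\xi_2}\;\ge\;0. \tag{38}
$$

In QCD the same integral equals $a^2\int\chi g+\mathcal O(a^3)$, which is negative. Subtracting the two, we conclude that for small $a$

$$
\boxed{\;\sup_{\mathcal V}\big|\ln(W^{\rm br}/W)\big|\;\ge\;c\,a^2\;},\qquad c=\frac{\big|\int\chi g\big|}{2\int|\mathcal L\chi|}>0. \tag{39}
$$

The constant $c$ does not depend on the equation. This is our second result: N³LL accuracy is impossible in the class (34), and the order of the error in eq. (11) is the best possible.

For boost-invariant rates, the conflict already appears between the two ends of (J). These are threshold resummation at $b=0$ and the large-$N$ form of TMD resummation at $b\nu\to\infty$. To see this, let the $\varphi_k$ be independent of $b$, and take

$$
d\omega=d\eta\,\frac{dl^2}{l^2}\,w\big(d\Delta,a(l^2)\big),\qquad \eta=\tfrac12\ln\frac{\xi_1}{\xi_2},\qquad \Delta=\ln\frac{Q^2\xi_1\xi_2}{l^2}.
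$$

Suppose that $w$ has a perturbative expansion starting at order $a$, with finite moments $w_k=\int w\,\Delta^k$. Then

$$
G^{\rm br}=\int\frac{dl^2}{l^2}\int w\;2K_0\big(b_0\,l\,e^{\Delta/2}/\nu\big)\,[J_0(bl)-1].
$$

For a weight $(l^2/\nu^2)^s$ at fixed $\Delta$, eq. (24) gives the large-$b$ limit

$$
e^{-sL}\Big[\frac{(L-\Delta)j-j'}{s}+\frac{j}{s^2}\Big]-e^{-s\Delta}\frac{k}{s^2}.
$$

Expanding in $s$ and replacing $s$ by $D$ accounts for the running coupling. Through second order,

$$
G^{\rm br}\to-w_0\Big(\frac{L^2}{2}+\zeta_2\Big)+w_1L-\frac{w_2}{2}+D\Big[w_0\Big(\frac{L^3}{3}+2\zeta_3\Big)+w_1\Big(\zeta_2-\frac{L^2}{2}\Big)+\frac{w_3}{6}\Big]. \tag{40}
$$

The large-$b$ limit of eq. (18), whose constant is the difference of the two soft constants listed in Ref. [18], is

$$
G\to-\Gamma\Big(\frac{L^2}{2}+\zeta_2\Big)+C_Fa^2\Big[5\zeta_4C_A-2\beta_0\Big(\frac{L^3}{3}+\zeta_2L+\zeta_3\Big)\Big]. \tag{41}
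$$

Agreement at first order forces $w_1$ and $w_2$ to be $\mathcal O(a^2)$. For $w\ge0$, the inequality $w_3^2\le w_2w_4$ implies the same for $w_3$. Agreement at second order then requires

$$
w_0=\Gamma,\qquad w_1=-2C_F\beta_0\zeta_2a^2,\qquad w_2=-2C_F\big(2\zeta_3\beta_0+5\zeta_4C_A\big)a^2. \tag{42}
$$

The value of $w_1$ is the one realised by eq. (2). The value of $w_2$ is negative, which is impossible for a non-negative rate.

Both negative numbers can be checked independently. At $\rho=1-e^{-\Delta}>0$, the inclusive correlated two-parton emission density of Ref. [20] is

$$
2C_Fa^2\Big[C_A\ln\frac{1-\rho}{\rho^2}-\beta_0\Big]\frac{d\rho}{\rho}.
$$

Its integral with $\rho^2$ is $-C_F(\beta_0+C_A/2)a^2$, which equals $u_0-u_1$. Its integral with $\ln^2(1-\rho)$ equals $w_2$ in eq. (42). The density is negative at large $\rho$: QCD produces fewer massive soft pairs than independent emission does, and a further positive rate cannot remove them.

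## VII. Conclusions

The agreement between branching evolution and QCD factorisation extends beyond the TMD limit once each emission recoils against both beams. Eq. (3), with the kernels in eqs. (4) and (5), gives the Drell–Yan cross section at NNLL in the TMD, large-rapidity, threshold and joint limits. Among equations with independent soft emissions and a non-negative rate, eq. (39) shows that this simultaneous accuracy cannot be improved.

The bound does not restrict analytic resummation, or a branching equation designed for the TMD limit alone. A branching description of the joint limit at N³LL must use either negative weights or correlations between soft emissions.
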